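\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Gal}{\operatorname{Gal}}

\begin{document}

\title[Groups Acting on Quartic del Pezzo Surfaces]{A Short Classification of Groups Acting on Quartic del Pezzo Surfaces in Characteristic Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of J.~M.~Smith's classification of the groups acting on quartic del Pezzo surfaces over an arbitrary field of characteristic zero. The proof uses linear algebra on the pencil of quadrics and needs no Galois cohomology. We also recover Smith's description of the groups that act on a rational surface of this kind.
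\end{abstract}

\maketitle

\section{Introduction}

Why should the symmetries of quartic del Pezzo surfaces over a field $k$ depend on whether $-3$ is a sum of two squares in $k$? This condition is the unexpected entry in Smith's classification \cite{Smith}. We show that it can be read off from a $2\times 2$ block in the matrix of one automorphism, and that this leads to a short proof of the whole classification.

Over an algebraically closed field the automorphism groups are classical. See \cite{DI09} and \cite{D12} for characteristic zero, and \cite{DD19} for all characteristics. Over $\mathbb{R}$, the rational surfaces are treated by E.~Yasinsky \cite{Yasinsky} and A.~Boitrel \cite{Boitrel}. Surfaces without rational points are studied by C.~Shramov and A.~Vikulova \cite{SV}. For a general field of characteristic zero, the only proof of the classification that we know is the original one.

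The automorphism group of a quartic del Pezzo surface $X$ over $k$ acts faithfully on the geometric Picard group. This makes $\Aut(X)$ a subgroup of the Weyl group $W(\mathsf{D}_5)$, well defined up to conjugacy. Write $\mathcal{M}_k$ for the set of conjugacy classes of subgroups of $W(\mathsf{D}_5)$ that lie in $\Aut(X)$ for some such $X$, ordered by inclusion. The classes named below are defined in Table \ref{table:classes}.

\begin{thm}[Theorem 1.1 of \cite{Smith}]\label{thm:main}
Over a field $k$ of characteristic zero, each of the following six groups belongs to $\mathcal{M}_k$ exactly when the condition beside it holds. Every maximal element of $\mathcal{M}_k$ is among the six.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|}
\hline
\textbf{Group} & \textbf{Condition on } $k$ \\ \hline
$C_2^4 \rtimes C_4$ & $i \in k$ \\ \hline
$C_2^4 \rtimes S_3$ & $\epsilon_3 \in k$ \\ \hline
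$C_2^4 \rtimes D_5$ & $\sqrt{5} \in k$ \\ \hline
$C_2^4 \rtimes C_2$ & none \\ \hline
$C_2^3 \rtimes S_3$ & none \\ \hline
$C_2^3 \cdot S_3$ & $x^2 + y^2 = -3$ is solvable in $k$ \\ \hline
\end{tabular}
\end{center}
\end{thm}

\begin{remark}
The proof in \cite{Smith} starts from the classification over $\bar k$ and first handles surfaces containing a $k$-line, using Beauville's results on finite subgroups of $\PGL_2(k)$ \cite{Beauville}. It reaches the other surfaces through Skorobogatov's description of them as twists \cite{Skorobogatov}. A case analysis of subgroups and a cocycle computation then reduce the last row to the problem of embedding $k(\sqrt{-3})$ in a cyclic quartic extension.

None of these steps is needed here. We treat all surfaces at once and assume only the basic geometry in Section \ref{sec:cones}. The new point is Proposition \ref{prop:norm}(ii): when $\epsilon_3\notin k$, an element of the last group exchanges the vertices of two conjugate quadric cones by a matrix $\left[\begin{smallmatrix}0&u\\ \bar u&0\end{smallmatrix}\right]$ whose square is $-1$. Thus $u\bar u=-1$. Conversely, any such $u$ gives the equations of a surface.
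\end{remark}

Our equations also yield Smith's second theorem. Define $\mathcal{M}_k^{rat}$ in the same way as $\mathcal{M}_k$, using only $k$-rational surfaces.

\begin{thm}[Theorem 1.4 of \cite{Smith}]\label{thm:rat}
Let $k$ have characteristic zero. If $\epsilon_3\notin k$ and $x^2+y^2=-3$ is solvable in $k$, then $\mathcal{M}_k\setminus\mathcal{M}_k^{rat}=\{C_2^3\cdot S_3,\ C_2\cdot S_3\}$. For all other $k$ we have $\mathcal{M}_k^{rat}=\mathcal{M}_k$.
\end{thm}

Section 2 fixes notation and recalls the geometry of the pencil of quadrics. Section 3 derives the restrictions on $\Aut(X)$ and on $k$. Section 4 gives the surfaces and completes the proof of Theorem \ref{thm:main}. Section 5, which the main theorem does not use, proves Theorem \ref{thm:rat}.

\section{Preliminaries}

We fix a field $k$ of characteristic zero, and write $\Gamma=\Gal(\bar k/k)$ and $\overline X=X_{\bar k}$. The symbol $\epsilon_n$ stands for a primitive $n$th root of unity, with $i=\epsilon_4$ and $\epsilon=\epsilon_3$. When $\epsilon\notin k$, we write $u\mapsto\bar u$ for the conjugation of $k(\epsilon)=k(\sqrt{-3})$ over $k$.

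\subsection{Group theoretic notation}
View $W(\mathsf{D}_5)$ as the group of $5\times5$ signed permutation matrices with an even number of minus signs. Let $c_j$ negate every coordinate except the $j$th. Then $c_1c_2c_3c_4c_5=1$ and $W(\mathsf{D}_5)=A\rtimes S_5$, where $A=\langle c_1,\dots,c_5\rangle\cong C_2^4$ and $S_5$ permutes the $c_j$. Let $\rho$ be the projection to $S_5$, and put
\[
\tau=(12)(45),\qquad B=\langle c_1,c_2,c_3\rangle,\qquad N=B\rtimes\langle(123)\rangle .
\]

\begin{table}[ht]
\caption{The conjugacy classes, named as in \cite{Smith}.\label{table:classes}}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c||c|c|}
\hline
\textbf{Name} & \textbf{Representative} & \textbf{Name} & \textbf{Representative}\\ \hline
$C_2^4\rtimes C_2$ & $A\rtimes\langle\tau\rangle$ & $C_2^3\rtimes S_3$ & $\langle N,\tau\rangle$\\ \hline
$C_2^4\rtimes C_4$ & $A\rtimes\langle(1425)\rangle$ & $C_2^3\cdot S_3$ & $\langle N,c_4\tau\rangle$\\ \hline
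$C_2^4\rtimes S_3$ & $A\rtimes\langle\tau,(123)\rangle$ & $C_2\cdot S_3$ & $\langle c_4c_5,(123),c_4\tau\rangle$\\ \hline
$C_2^4\rtimes D_5$ & $A\rtimes\langle\tau,(15342)\rangle$ & & \\ \hline
\end{tabular}
\end{table}

Each $a\in A$ equals $\prod_{j\in I}c_j$ for a unique set $I$ with $|I|\le2$, and $a\in B$ exactly when $I$ contains both or neither of $4$ and $5$. Since $N$ has index two in $A\rtimes\langle(123)\rangle$,
\begin{equation}\label{eq:three}
\text{every element of order 3 in $A\rtimes\langle(123)\rangle$ lies in $N$.}
\end{equation}
The map $a\mapsto(a\tau)^2=a\cdot\tau a\tau^{-1}$ is an endomorphism of $A$. It sends $c_1,c_2,c_3,c_4$ to $c_1c_2,\ c_1c_2,\ 1,\ c_4c_5$, so
\begin{equation}\label{eq:square}
(a\tau)^2\in
\begin{cases}
\{1,\ c_1c_2\}&\text{if }a\in B,\\
\{c_4c_5,\ c_1c_2c_4c_5\}&\text{if }a\in A\setminus B=Bc_4 .
\end{cases}
\end{equation}

\subsection{The five cones}\label{sec:cones}
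We use two standard facts (see Section 8.6 and Corollary 8.2.40 of \cite{D12}, and Section 6.4 of \cite{DI09}).

\begin{itemize}
\item[(F1)] Anticanonically embedded, the quartic del Pezzo surfaces $X$ over $k$ are the smooth complete intersections of two quadrics in $\mathbb{P}^4_k$. In particular $\Aut(X)\subseteq\PGL_5(k)$. In a suitable basis $e_1,\dots,e_5$ of $\bar k^5$, the equations of $\overline X$ are
\[
\textstyle\sum\mu_jx_j^2=\sum\nu_jx_j^2=0,
\]
where the $(\mu_j:\nu_j)$ are five distinct points of $\mathbb{P}^1$. Conversely, all such equations define a smooth surface. The pencil of quadrics through $X$, which is a copy of $\mathbb{P}^1_k$, has five singular members $P_1,\dots,P_5$ over $\bar k$, and $P_j$ is a cone with vertex $[e_j]$.

\item[(F2)] The two families of planes in $P_j$ cut out two classes of conics $\Omega_j,\Omega_j'$ on $\overline X$. The five differences $\Omega_j-\Omega_j'$ and $K_X$ form a basis of $\Pic\overline X\otimes\mathbb{Q}$. The isometries of $\Pic\overline X$ fixing $K_X$ form the group $W(\mathsf{D}_5)$, acting on these differences by signed permutations, and $\Aut(\overline X)$ embeds in this group.
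\end{itemize}

Thus $\rho(g)$ is the permutation of the cones, or of their vertices, induced by an automorphism $g$. The reflection $x_j\mapsto-x_j$ preserves both families of planes in $P_j$ and exchanges the two families in each other cone, so it is $c_j$. Hence $\Gamma$ permutes the $c_j$ as it permutes the $P_j$. If we conjugate the embedding of $\Aut(\overline X)$ in $W(\mathsf{D}_5)$, these statements remain true after the corresponding renumbering of the cones.

\section{Necessary Conditions}

Let $X$ be a quartic del Pezzo surface over $k$, and put $G=\Aut(X)$ and $H=\rho(G)$. An automorphism of $\mathbb{P}^1$ with three fixed points is trivial, so $H$ is also the subgroup of $\PGL_2(k)$ induced by $G$ on the pencil.

In a suitable coordinate over $\bar k$, an element $h\in H$ of order $n>1$ is $t\mapsto\epsilon_nt$. It has two fixed points, where its derivatives are $\epsilon_n$ and $\epsilon_n^{-1}$, and its other orbits have length $n$. As $h$ is defined over $k$, the group $\Gamma$ permutes the fixed points $P$, and
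\begin{equation}\label{eq:derivative}
h'(\gamma P)=\gamma\bigl(h'(P)\bigr)\qquad\text{for all }\gamma\in\Gamma .
\end{equation}
Since $\Gamma$ also permutes the $P_j$, if $h$ fixes only one of them, then that one is defined over $k$.

\begin{lem}\label{lem:pencil}
After renumbering the cones, one of the following holds:
\begin{itemize}
\item[(i)] $H\subseteq\langle\tau\rangle$;
\item[(ii)] $H=\langle(1425)\rangle$ and $i\in k$;
\item[(iii)] $(15342)\in H\subseteq\langle\tau,(15342)\rangle$ and $\sqrt5\in k$;
\item[(iv)] $(123)\in H\subseteq\langle\tau,(123)\rangle$.
\end{itemize}
\end{lem}

\begin{proof}
The derivative embeds the stabilizer of $P_j$ in $\bar k^*$, so this stabilizer is cyclic. Its order $n$ is at most $4$, since it has an orbit of length $n$ among the other four cones.

If $H$ fixes some $P_j$, it is therefore generated by $1$, $\tau$, $(123)$ or $(1425)$, up to renumbering. In the last case $P_3$ is defined over $k$, so the derivative $\pm i$ at $P_3$ lies in $k$.

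If the orbits are $\{P_1,P_2,P_3\}$ and $\{P_4,P_5\}$, then $6$ divides $|H|$ and $H$ acts faithfully on the first orbit, so $H\cong S_3$. No involution fixes three points, so $H=\langle\tau,(123)\rangle$.

Otherwise $H$ is transitive, of order $5n$ with $n\le4$. By Sylow's theorem it has a normal subgroup $\langle h\rangle$ of order $5$, say $h=(15342)$. Each element of $H$ preserves the pair of fixed points of $h$ on $\mathbb{P}^1$, and so conjugates $h$ to $h^{\pm1}$. The permutations with this property form $\langle\tau,h\rangle$. Finally, $k$ contains $\operatorname{tr}(h)^2/\det(h)=2+\epsilon_5+\epsilon_5^{-1}=(3\pm\sqrt5)/2$.
\end{proof}

Only case (iv) with $\epsilon\notin k$ needs more work. The inclusion $G\cap A\subseteq B$ below, like the conditions $i\in k$ and $\sqrt5\in k$ above, corresponds to Lemma 3.10 of \cite{Smith}. The idea of following the Galois action on the fixed points comes from there.

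\begin{prop}\label{prop:norm}
Suppose that $(123)\in H\subseteq\langle\tau,(123)\rangle$ and $\epsilon\notin k$.
\begin{itemize}
\item[(i)] The group $G_0=\{g\in G\mid\rho(g)\in\langle(123)\rangle\}$ is contained in $N$.
\item[(ii)] If $G$ contains $s=a\tau$ with $a\in A\setminus B$, then $x^2+y^2=-3$ is solvable in $k$.
\end{itemize}
\end{prop}

\begin{proof}
The fixed points of $(123)$ are $P_4$ and $P_5$, with derivatives $\epsilon^{\pm1}$. By \eqref{eq:derivative}, these two cones are defined over $k(\epsilon)$ and are conjugate to each other.

\medskip
\noindent(i) If $\prod_{j\in I}c_j$ lies in $G$ and $|I|\le 2$, then $I$ is $\Gamma$-stable, so it contains both or neither of $4$ and $5$. Hence $G\cap A\subseteq B$. The group $G_0$ is generated by $G\cap A$ and an element of order $3$, so $G_0\subseteq N$ by \eqref{eq:three}.

\medskip
\noindent(ii) The only cone fixed by $\tau$ is $P_3$, so it is defined over $k$. We may therefore scale the basis so that $e_3\in k^5$, $e_4\in k(\epsilon)^5$ and $e_5=\bar e_4$. Represent $s$ by the matrix in $\GL_5(k)$ with $se_3=e_3$. Then $se_5=ue_4$ for some $u\in k(\epsilon)$, and conjugating gives $se_4=\bar ue_5$. Thus
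\[
s^2e_3=e_3,\qquad s^2e_4=u\bar u\,e_4 .
\]
By \eqref{eq:square}, the eigenvalues of $s^2$ on $e_3$ and $e_4$ are opposite, so $u\bar u=-1$. Write $u=v+w\sqrt{-3}$ with $v,w\in k$, so that $v^2+3w^2=-1$. If $w\ne0$, then $(v/w)^2+(1/w)^2=-3$. If $w=0$, then $(2v)^2+1^2=-3$.
\end{proof}

\section{Equations}

All the surfaces in this section are smooth by (F1). The first four are classical normal forms (see Section 8.6.4 of \cite{D12}), with constants chosen for later use in Section 5.

\begin{example}[The groups containing $C_2^4$]\label{ex:diagonal}
Let $x_1,\dots,x_5$ be coordinates on $\mathbb{P}^4_k$. A diagonal surface over $k$ has $A\subseteq\Aut(X)$, so we only need to realize the required permutations of the cones.
\begin{itemize}
\item[(a)] For any $k$, the coordinate permutation $\tau$ preserves
\[
x_1^2+x_2^2-6x_3^2-x_4^2-x_5^2=x_1^2-x_2^2-2x_4^2+2x_5^2=0 .
\]
This realizes $C_2^4\rtimes C_2$.

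\item[(b)] If $i\in k$, the coordinate permutation $(1425)$ preserves
\[
x_1^2+x_2^2-4x_3^2+x_4^2+x_5^2=x_1^2-x_2^2+ix_4^2-ix_5^2=0 .
\]
This realizes $C_2^4\rtimes C_4$.

\item[(c)] If $\sqrt5\in k$, each element of $\Gamma$ sends $\epsilon_5$ to $\epsilon_5^{\pm1}$, so the surface
\[
\textstyle\sum\epsilon_5^{j}x_j^2=\sum\epsilon_5^{-j}x_j^2=0
\]
is defined over $k$. The ten coordinate permutations $j\mapsto\pm j+m\pmod 5$ preserve it. This realizes $C_2^4\rtimes D_5$.

\item[(d)] If $\epsilon\in k$, take
\[
\epsilon x_1^2+\epsilon^2x_2^2+x_3^2=3x_4^2,\qquad \epsilon^2x_1^2+\epsilon x_2^2+x_3^2=3x_5^2 .
\]
The coordinate permutation $\tau$ exchanges the two equations, and
\begin{equation}\label{eq:r}
r:(x_1:\dots:x_5)\mapsto(x_3:x_1:x_2:\epsilon^2x_4:\epsilon x_5)
\end{equation}
multiplies them by $\epsilon$ and $\epsilon^2$. This realizes $C_2^4\rtimes S_3$, and with it the subgroups $C_2^3\rtimes S_3$ and $C_2^3\cdot S_3$.
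\end{itemize}
\end{example}

For $\epsilon\notin k$ we reuse (d), making the last two coordinates conjugate. This is a hands-on version of the trace form construction of \cite{Flynn} and \cite{Skorobogatov}, which is applied to the same groups in Section 5 of \cite{Smith}.

\begin{example}[$C_2^3\rtimes S_3$ and $C_2^3\cdot S_3$]\label{ex:conjugate}
Suppose $\epsilon\notin k$. Let $x_1,x_2,x_3,z_1,z_2$ be coordinates on $\mathbb{P}^4_k$, and put $x_4=z_1+\epsilon z_2$ and $x_5=z_1+\epsilon^2z_2$. Given $\lambda,u\in k(\epsilon)^*$ with $\lambda u^2=\bar\lambda$, consider the surface
\[
X_\lambda:\qquad \epsilon x_1^2+\epsilon^2x_2^2+x_3^2=\lambda x_4^2,\qquad \epsilon^2x_1^2+\epsilon x_2^2+x_3^2=\bar\lambda x_5^2 .
\]
The equations are conjugate, so $X_\lambda$ is defined over $k$. It is preserved by $B$, by the map $r$ of \eqref{eq:r}, and by
\[
s:(x_1:\dots:x_5)\mapsto(x_2:x_1:x_3:ux_5:\bar ux_4),
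\]
which exchanges the equations. These maps are defined over $k$, because in each of them the first three components are linear forms over $k$ and the last two are conjugate. By \eqref{eq:three} we have $\langle B,r\rangle=N$. Moreover $s=a\tau$ for some $a\in A$, and $s^2=\operatorname{diag}(1,1,1,u\bar u,u\bar u)$.
\begin{itemize}
\item[(a)] Take $\lambda=3$ and $u=1$. Then $s^2=1$, so $a\in B$ by \eqref{eq:square}. Hence $\langle N,s\rangle=C_2^3\rtimes S_3$.

\item[(b)] Suppose $\alpha^2+\beta^2=-3$ with $\alpha,\beta\in k$. Then $\beta\neq0$, as $\epsilon\notin k$. Take
\[
u=(\alpha+\sqrt{-3})/\beta,\qquad\lambda=\bar u\sqrt{-3}.
\]
We have $u\bar u=-1$ and $\lambda u^2=-u\sqrt{-3}=\bar\lambda$. Now $s^2=c_4c_5$, so $a\in Bc_4$ by \eqref{eq:square}. Hence $\langle N,s\rangle=C_2^3\cdot S_3$.
\end{itemize}
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Examples \ref{ex:diagonal} and \ref{ex:conjugate}, each condition in the table is sufficient.

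For necessity, conjugate so that $G=\Aut(X)$ contains the representative in Table \ref{table:classes} of the group in question. For $C_2^4\rtimes C_4$ and $C_2^4\rtimes D_5$, the group $H$ has an element of order $4$ or $5$, and Lemma \ref{lem:pencil} gives $i\in k$ or $\sqrt5\in k$ respectively. For $C_2^4\rtimes S_3$ and $C_2^3\cdot S_3$, the lemma gives $H=\langle\tau,(123)\rangle$. If $\epsilon\in k$, both conditions hold, since $-3$ is a square. If $\epsilon\notin k$, Proposition \ref{prop:norm}(i) excludes $C_2^4\rtimes S_3$ because $c_4\notin N$, and Proposition \ref{prop:norm}(ii) gives the condition for $C_2^3\cdot S_3$.

It remains to show that every $G=\Aut(X)$ lies, up to conjugacy, in a listed group whose condition holds. In cases (i)--(iii) of Lemma \ref{lem:pencil}, and in case (iv) with $\epsilon\in k$, this follows from $G\subseteq A\rtimes H$. In case (iv) with $\epsilon\notin k$, we have $G_0\subseteq N$, and $G$ is either $G_0$ or $\langle G_0,a\tau\rangle$ for some $a\in A$. If $G=G_0$ or $a\in B$, then $G\subseteq\langle N,\tau\rangle=C_2^3\rtimes S_3$. Otherwise $G\subseteq\langle N,c_4\tau\rangle=C_2^3\cdot S_3$, and $x^2+y^2=-3$ is solvable by Proposition \ref{prop:norm}(ii).
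\end{proof}

\section{Rationality}

Here we use two more standard results about a quartic del Pezzo surface $X$. If $X$ contains a line defined over $k$, then projection from that line is birational onto $\mathbb{P}^2_k$. If $(\Pic\overline X)^\Gamma$ has rank one, then $X$ is not $k$-rational, by a theorem of Iskovskikh \cite{I72}. The element $c_4(45)$ in the next proof plays the same role in Proposition 6.5 of \cite{Smith}.

\begin{prop}\label{prop:irrational}
If $\epsilon\notin k$ and $C_2\cdot S_3\subseteq\Aut(X)$, then $X$ is not $k$-rational.
\end{prop}

\begin{proof}
Each of $P_1,P_2,P_3$ is the only cone fixed by some involution in $H$, so it is defined over $k$. By \eqref{eq:derivative}, an element $\gamma\in\Gamma$ that moves $\epsilon$ therefore acts on $\Pic\overline X$ as $a(45)$ with $a\in A$. This action commutes with $\Aut(X)$. Commuting with $(123)$ forces $a\in\langle c_4,c_5\rangle$, and commuting with $c_4\tau$ rules out $a=1$ and $a=c_4c_5$. The signed permutations $c_4(45)$ and $c_5(45)$ have eigenvalues $-1,-1,-1,i,-i$. By (F2), $(\Pic\overline X)^\Gamma$ has rank one.
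\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rat}]
The surfaces of Example \ref{ex:diagonal} contain the following $\Gamma$-stable lines, with parameter $(p:q)$:
\begin{itemize}
\item[(a)] $(2p+2q:2p-2q:p:p+2q:p-2q)$;
\item[(b)] $(p+q:p-q:p:p+iq:p-iq)$;
\item[(c)] $x_j=\epsilon_5^jp+\epsilon_5^{-j}q$ for $1\le j\le5$;
\item[(d)] $x_j=\epsilon^jp+\epsilon^{-j}q$ for $1\le j\le3$, with $x_4=p$ and $x_5=q$.
\end{itemize}
Formula (d) also defines a $\Gamma$-stable line on the surface $X_3$ of Example \ref{ex:conjugate}(a). So the first five groups of Theorem \ref{thm:main} lie in $\mathcal{M}_k^{rat}$ whenever they lie in $\mathcal{M}_k$. It follows that $\mathcal{M}_k^{rat}=\mathcal{M}_k$ unless $\epsilon\notin k$ and $x^2+y^2=-3$ is solvable.

In that case, $T=C_2^3\cdot S_3$ and its subgroup $Q=C_2\cdot S_3$ lie in $\mathcal{M}_k\setminus\mathcal{M}_k^{rat}$ by Proposition \ref{prop:irrational}. Any class in this difference is represented by some $F\subseteq T$. We have $\rho(F)\cong S_3$, since otherwise $F$ lies in $N$ or in a conjugate of $C_2^4\rtimes C_2$. Now
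\[
T=V\rtimes Q,\qquad V=\langle c_1c_2,c_2c_3\rangle,\qquad Q=\langle(123)\rangle\rtimes\langle c_4\tau\rangle\cong C_3\rtimes C_4 .
\]
No proper subgroup of $Q$ maps onto $S_3$, so $F$ maps onto $T/V\cong Q$. An element of order $3$ permutes the three involutions of $V$ cyclically, so $F\cap V$ is $V$ or trivial. In the first case $F=T$. In the second, $F\cong Q$ normalizes a Sylow $3$-subgroup of $T$. The normalizer of $\langle(123)\rangle$ in $T$ contains $Q$ and meets $V$ trivially, so it equals $Q$. Hence $F$ is conjugate to $Q$.
\end{proof}

\end{document}
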